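\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\II}{{\rm II}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\q}{\mathfrak q}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Bending of thin graded and hierarchical plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the $\Gamma$-limit, in the bending regime, of nonlinearly elastic plates of thickness $h$ whose material varies on the macroscale and on any finite number of periodic scales $\e_j=h^{a_j}$, where $0<a_j<1$ and $a_j\ne1/2$. The limit is local and is given by a reiterated cell formula. Homogenising Kirchhoff's two-dimensional model gives, in general, a different answer, even when $h$ is an arbitrarily high power of the period. The proof rests on a construction that lets the straight generators of a bent plate end in its interior at negligible cost.
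\end{abstract}

\section{Introduction}

A sheet of thickness $h$ that is bent but hardly stretched stores an energy of order $h^3$. Friesecke, James and M\"uller \cite{FJM} proved that at this order three-dimensional elasticity $\Gamma$-converges to Kirchhoff's functional
\begin{equation}\label{kirchhoff}
\frac1{12}\int_\omega Q_2(\II),\qquad u\in H^2_{\rm iso}(\omega).
\end{equation}
Here $u:\omega\to\R^3$ is an isometric immersion, $\nu=\partial_1u\wedge\partial_2u$ is its normal and $\II=(\nabla u)^\top\nabla\nu$. Such surfaces are developable \cite{Pakzad}: one has $\II=\kappa\,T\otimes T$ with a unit vector $T$, and the curved part of the surface consists of straight generators in the direction $T^\perp$, which run from boundary to boundary.

For a composite with one period $\e$, the limit depends on how $\e$ compares with $h$ and with $\sqrt h$. The case $\e\lesssim h$ was treated by Hornung, Neukamm and Vel\v ci\'c \cite{HNV}, and the case $\e^2\ll h\ll\e$ by Vel\v ci\'c \cite{Velcic}. In the supercritical case $h\ll\e^2$, Cherdantsev and Cherednichenko \cite{CC} found that the corrector has to be constant along the generators. The resulting energy density is discontinuous in $T$, and it agrees with the one obtained by Neukamm and Olbermann \cite{NO} from the homogenisation of (\ref{kirchhoff}). This suggests that for $h\ll\e^2$ one may reduce the dimension first and homogenise afterwards.

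Most composites are not exactly periodic. They are graded, or assembled from pieces, or structured on several scales. Bufford, Davoli and Fonseca \cite{BDF} treated the two scales $\e$ and $\e^2$ for $\e\lesssim h$, and left thinner plates as an open problem. In the supercritical case any such departure from periodicity meets a geometric obstruction. The optimal corrector now changes from one point of a generator to another, whereas the profile of an inextensible cylinder cannot. A smooth modulation of the corrector stretches the plate by an amount of order $\e^4$, which is too much if $h\ll\e^4$. It is thus unclear whether the limit is local at all.

Our main result, Theorem \ref{main}, shows that it is local for all power-law scalings that avoid the critical one. For a material depending on $x,x/\e_1,\dots,x/\e_n$ the limit is
\[
E_{\rm hom}(u)=\frac1{12}\int_\omega Q_{\rm hom}(x,\II)\,dx,
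\]
where
\[
Q_{\rm hom}(x,\kappa\,T\otimes T)=\min\int Q_2\Bigl(x,y,\kappa\,T\otimes T+\sum_{j=1}^n\nabla^2_{y^j}\psi_j\Bigr)dy .
\]
The correctors $\psi_j(y^1,\dots,y^j)$ are periodic, and $T^\perp\cdot\nabla_{y^j}\psi_j=0$ whenever $\e_j\gg\sqrt h$. So each corrector is constrained in its own variable only, and may vary freely along the generators in all slower variables. The two formulae of \cite{CC} correspond to $n=1$ with no dependence on $x$. In Appendix \ref{app} we show that the result fails for the model (\ref{kirchhoff}), and hence for plates that are thin enough. For graded plates, therefore, no condition of the form $h\le\e^k$ justifies reducing the dimension first.

The lower bound uses a convexity property of sequences with finite bending energy (Section \ref{sec:compact}), which deals with all supercritical scales at once. The idea of using the gradient image of the set where a function is convex comes from \v Sver\'ak \cite{Sverak}. For the upper bound we cut the plate across its generators into cylindrical bands and push these together slightly (Section \ref{sec:cyl}). The resulting excess of length in the joints is absorbed by folding. Conti and Maggi \cite{CM} showed how to do this at an energy $h^{5/3}$ per unit thickness; see also \cite{Vizzari} for the von K\'arm\'an model. To reach all powers of $\e$ we need exponents arbitrarily close to $2$, and Section \ref{sec:absorb} provides this tool. It builds on the polyhedral immersions of Burago and Zalgaller \cite{BZ}, and on short maps whose defect degenerates at the boundary, as in \cite{CS}.

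We have not been able to include a scale with $\e_j^2\sim h$. That problem, raised in \cite{Velcic,CC}, is not solved here.

We write $\nabla$ for the gradient in $x\in\R^2$, $\mathcal I$ for identity matrices and $B_r$ for discs. We fix a smooth radial probability density $\varphi$ supported in the unit disc, and set $\varphi_r=r^{-2}\varphi(\cdot/r)$. The constants $c,C>0$ do not depend on $h$, and $\asymp$ denotes equality up to such constants.

\section{Setting of the problem}

Let $\omega\subset\R^2$ be a bounded convex domain and $I=(-\frac12,\frac12)$. For $u\in H^1(\omega\times I;\R^3)$ we set
\[
E_h(u)=\int_{\omega\times I}W_h(x,\nabla_hu)\,dx\,dx_3,\qquad\nabla_h=(\nabla\,|\,h^{-1}\partial_3).
\]
Let $\e_0=1$ and let the periods $\e_1,\dots,\e_n$ be functions of $h$. The first $m$ of them, $0\le m\le n$, are supercritical:
\begin{equation}\label{scales}
\frac{\e_j}{\e_{j-1}}\to0,\qquad\frac h{\e_n}\to0,\qquad\frac h{\e_m^2}\to0,\qquad\frac{\e_{m+1}^2}h\to0\ \ (\text{if }m<n).
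\end{equation}
We also assume that, for some $\sigma>0$,
\begin{equation}\label{algebraic}
\e_j\le h^\sigma\e_{j-1},\qquad1\le j\le m .
\end{equation}
Both conditions hold if $\e_j=h^{a_j}$ with $0<a_1<\dots<a_n<1$ and $a_j\ne1/2$.

The fast variables $y=(y^1,\dots,y^n)$ range over $\Y=(\R^2/\mathbb Z^2)^n$. For continuous $\Phi(x,y)$ we write $\Phi^h(x)=\Phi(x,x/\e_1,\dots,x/\e_n)$. The Borel functions $W_h$ satisfy the following conditions.

A) $W_h(x,RF)=W_h(x,F)$ for all $R\in{\rm SO}(3)$.

B) $W_h(x,F)\ge c\dist^2(F,{\rm SO}(3))$.

C) $W_h(x,\mathcal I+G)=Q_{3,h}(x,G)+o(|G|^2)$ as $G\to0$, uniformly in $x$ and $h$, with quadratic forms $Q_{3,h}(x,G)\asymp|\sym G|^2$.

D) There is a measurable family of forms $Q_3(x,y,G)\asymp|\sym G|^2$ such that, for each $\delta>0$, some family $P$ of forms, continuous on $\overline\omega\times\Y$, satisfies
\[
\|Q_3-P\|_{L^1(\omega\times\Y)}+\limsup_{h\to0}\|Q_{3,h}-P^h\|_{L^1(\omega)}\le\delta .
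\]

Condition D) covers, for example, measurable periodic materials and multiscale composites with Riemann integrable coefficients; {\it cf.} \cite{AB}.

The {\it level} of a non-zero frequency $\xi=(\xi^1,\dots,\xi^n)\in(\mathbb Z^2)^n$ is the largest $j$ with $\xi^j\ne0$. For this $j$ one has
\begin{equation}\label{freq}
(e^{2\pi i\xi\cdot y})^h=e^{i\eta\cdot x},\qquad\eta=2\pi\sum_l\xi^l/\e_l,\qquad\e_j\eta\to2\pi\xi^j .
\end{equation}
The Riemann--Lebesgue lemma and D) thus give, for continuous $\Phi$ and every Lipschitz function $F$ of the coefficients,
\begin{equation}\label{mean}
F(Q_{3,h})\,\Phi^h\stackrel{*}{\rightharpoonup}\int_\Y F(Q_3)\,\Phi\,dy\quad\text{in }L^\infty(\omega).
\end{equation}
For symmetric $2\times2$ matrices we set
\[
Q_2(A)=\min_{d\in\R^3}Q_3(A+d\otimes e_3),\qquad Q_2^*(M)=\max_A\bigl(2M:A-Q_2(A)\bigr),
\]
and define $Q_{2,h}$, $Q^*_{2,h}$ in the same way. These forms are Lipschitz functions of $Q_3$ and $Q_{3,h}$.

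\section{Compactness and convexity on the microscale}\label{sec:compact}

In this section $E_h(u_h)\le Ch^2$. We start from the following facts, see \cite[Theorem 4.1]{FJM} and \cite[Theorems 3.1, 3.2, Proposition 3.3]{CC}.

\begin{theorem}\label{compact}
Along a subsequence, $\nabla_hu_h\to(\nabla u\,|\,\nu)$ in $L^2$ with $u\in H^2_{\rm iso}(\omega)$. Let $\tilde u_h=\varphi_h*\int_Iu_h\,dx_3$ and $\tilde\nu_h=\partial_1\tilde u_h\wedge\partial_2\tilde u_h$. There are maps $R_h(x)\in{\rm SO}(3)$ such that, over each compact subset of $\omega$,
\[
\|\nabla_hu_h-R_h\|_{L^2}+\|(\nabla\tilde u_h\,|\,\tilde\nu_h)-R_h\|_{L^2}\le Ch,\qquad\|\nabla\tilde u_h\|_{L^\infty}+\|\nabla^2\tilde u_h\|_{L^2}\le C .
\]
\end{theorem}

\begin{lemma}\label{strain}
Let $M_h$ be uniformly bounded symmetric matrix fields, supported in a disc $B\Subset\omega$, with $h\|\nabla M_h\|_{L^\infty}\to0$. Then
\[
\frac{12}{h^2}\int_{B\times I}W_h(x,\nabla_hu_h)\ge-2\int_BM_h:(\nabla^2\tilde u_h\cdot\nu)-\int_BQ_{2,h}^*(M_h)-o(1).
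\]
\end{lemma}

\begin{proof}
The strain $G_h=h^{-1}(R_h^\top\nabla_hu_h-\mathcal I)$ is bounded in $L^2$. Let $\overline G_h$ be its upper left $2\times2$ block. On the set where $|G_h|\le h^{-1/2}$, whose complement has vanishing measure,
\[
h^{-2}W_h\ge2x_3M_h:\overline G_h-x_3^2\,Q^*_{2,h}(M_h)-o(1)|G_h|^2 .
\]
Let $\widehat R_h$ consist of the first two columns of $R_h$. Then $12\int_Ix_3\overline G_h\,dx_3=\widehat R_h^\top\nabla p_h$, where
\[
p_h=\frac{12}h\int_Ix_3u_h\,dx_3=6\int_I\Bigl(\frac14-x_3^2\Bigr)\frac{\partial_3u_h}h\,dx_3 .
\]
The difference $p_h-\tilde\nu_h$ is $O(h)$ in $L^2$ and bounded in $H^1$. Approximating the strong limit of $\widehat R_h$ by smooth functions and integrating by parts, we get $\int M_h:\widehat R_h^\top\nabla(p_h-\tilde\nu_h)\to0$. Finally, $(\nabla\tilde u_h)^\top\nabla\tilde\nu_h=-\nabla^2\tilde u_h\cdot\tilde\nu_h$, so that $\widehat R_h^\top\nabla\tilde\nu_h+\nabla^2\tilde u_h\cdot\nu\to0$ in $L^1$.
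\end{proof}

Next we smooth the surface at a scale that carries almost no energy.

\begin{lemma}\label{goodscale}
Let $\omega'\Subset\omega$. There are lengths $\ell=\ell(h)$, $\sqrt h\ll\ell\ll\e_m$, such that $U_h=\tilde u_h*\varphi_\ell$ satisfies
\[
\|\nabla(\tilde u_h-U_h)\|_{L^2(\omega')}=o(\ell),\qquad\|\det\nabla^2(U_h\cdot e)\|_{L^1(\omega')}\to0\quad\text{for all }e\in\R^3 .
\]
\end{lemma}

\begin{proof}
Since $\varphi$ is even, Plancherel's theorem gives
\[
\int_0^\infty\Bigl(\ell^{-2}\|\nabla(f-f*\varphi_\ell)\|_{L^2}^2+\ell^2\|\nabla^3(f*\varphi_\ell)\|_{L^2}^2\Bigr)\frac{d\ell}\ell\le C\|\nabla^2f\|_{L^2}^2 .
\]
Apply this to $\tilde u_h$, normalised by a constant and multiplied by a cut-off function. As $\log(\e_m/\sqrt h)\to\infty$, there is an $\ell$ in the required range for which
\[
\ell^{-1}\|\nabla p\|_{L^2}+\ell\|\nabla^3U_h\|_{L^2}\to0,\qquad p:=\tilde u_h-U_h .
\]
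Here and below the norms are taken over smooth neighbourhoods of $\overline{\omega'}$.

We have $\|\nabla U_h-\widehat R_h\|_{L^2}=o(\ell)$. Hence $g=(\nabla U_h)^\top\nabla U_h-\mathcal I$ is $o(\ell)$ in $L^2$. By Ladyzhenskaya's inequality,
\[
\|\nabla^2g\|_{L^2}\le C\|\nabla^3U_h\|_{L^2}+C\|\nabla^2U_h\|_{L^4}^2=o(\ell^{-1}).
\]
Interpolation gives $\nabla g\to0$, and therefore $\partial_kU_h\cdot\partial_{ij}U_h\to0$, in $L^2$. As $|\nabla^2U_h|\le C/\ell$, we may replace $\partial_kU_h$ by $R_he_k$ here. Thus
\begin{equation}\label{normalpart}
\partial_{ij}U_h=(K_h)_{ij}\,R_he_3+o(1)\quad\text{in }L^2,\qquad K_h:=\nabla^2U_h\cdot R_he_3 .
\end{equation}

Let $[a,b]=\partial_{11}a\cdot\partial_{22}b+\partial_{22}a\cdot\partial_{11}b-2\partial_{12}a\cdot\partial_{12}b$. This is a sum of first derivatives of products of $\nabla^2a$ and $\nabla b$. Also, $[a,a]$ is a sum of second derivatives of the entries of $(\nabla a)^\top\nabla a$. From $[U_h,U_h]=[\tilde u_h,\tilde u_h]-2[U_h,p]-[p,p]$ we obtain
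\[
\|[U_h,U_h]*\varphi_\ell\|_{L^1}\le C\bigl(h\ell^{-2}+\ell^{-1}\|\nabla p\|_{L^2}+\ell^{-2}\|\nabla p\|^2_{L^2}\bigr)\to0 .
\]
Removing the convolution costs at most $C\ell\|\nabla^2U_h\|_{L^2}\|\nabla^3U_h\|_{L^2}\to0$. By (\ref{normalpart}), $\det K_h\to0$ in $L^1$, and the claim follows from (\ref{normalpart}) again.
\end{proof}

The last lemma shows that the mean curvature is carried by a set on which the surface is nearly convex. Hessians of convex functions are understood as measures.

\begin{lemma}\label{envelope}
Let $A=\kappa\,T\otimes T$ with $\kappa>0$, let $\zeta\in C_0^\infty(B_1;[0,1])$ and $\beta\in(0,1)$. There is $\delta>0$ with the following property. If $v\in C^2(\overline B_1)$ and
\[
\|v-\tfrac12Ax\cdot x\|_{L^\infty}+\|\det\nabla^2v\|_{L^1}\le\delta,
\]
then there are a Borel set $\mathcal C$ and a convex function $V$, $|V|\le\kappa+2$, with
\[
\int\zeta\,|\nabla^2V-1_{\mathcal C}\nabla^2v|+\Bigl|\int\zeta\,\nabla^2V-A\int\zeta\Bigr|\le C\beta .
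\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $V$ be the convex envelope of $v+\beta|x|^2/2$ on $\overline B_1$, and let $\mathcal C\subset B_1$ be the contact set. Then $V$ is within $\delta$ of $\frac12(A+\beta\mathcal I)x\cdot x$. Hessians and Monge--Amp\`ere measures of convex functions are weakly continuous under uniform convergence \cite[Chapter 1]{Gut}. So for small $\delta\le\beta^2$ the second term is at most $C\beta$, and the Monge--Amp\`ere measure $\mu_V$ satisfies $\int\zeta\,d\mu_V\ge\beta\kappa\int\zeta-\beta^2$.

In $B_1$ the measure $\mu_V$ is concentrated on $\mathcal C$, where $\nabla V=\nabla v+\beta x$. By the area formula,
\[
\int\zeta\,d\mu_V\le\int_{\mathcal C}\zeta\,(\det\nabla^2v+\beta\tr\nabla^2v+\beta^2).
\]
Hence $\int_{\mathcal C}\zeta\tr\nabla^2v\ge\kappa\int\zeta-C\beta$. The density of $\nabla^2V$ equals $\nabla^2v+\beta\mathcal I$ almost everywhere on $\mathcal C$, so the matrix measure $\nabla^2V-1_{\mathcal C}(\nabla^2v+\beta\mathcal I)$ is non-negative. We have just seen that the integral of $\zeta$ against its trace is at most $C\beta$. This bounds the first term.
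\end{proof}

\section{Absorption of an excess of length}\label{sec:absorb}

For a pair $z=(v,w):U\to\R\times\R^2$ on a bounded open set $U\subset\R^2$ we define the {\it defect}
\[
D=D(z)=\sym\nabla w-\nabla v\otimes\nabla v .
\]
In Section \ref{sec:cyl} a change of variables will identify the equation $D=0$ exactly with the isometry constraint. When $D>0$ we denote its eigenvalues by $\mu\le|D|$.

\begin{definition}
A pair $z\in W^{2,\infty}_{\rm loc}(U)$ is {\bf adapted} to a $1$-Lipschitz function $\rho:\R^2\to[0,1]$ with $\{\rho>0\}=U$ if, in $U$,
\[
0<D\le\mathcal I,\qquad|\nabla v|\le1,\qquad\rho|\nabla^2v|\le\sqrt\mu,\qquad\rho|\nabla D|\le\mu .
\]
\end{definition}

For a fixed $\alpha\in(0,1)$ we write
\[
\varpi=|D|^{1+\alpha}(\rho^2\mu)^{-\alpha},\qquad[f]^2=\sup_{e\ne0}|e|^{-2\alpha}\int_{\R^2}|f(x+e)-f(x)|^2dx .
\]

\begin{theorem}\label{absorb}
Let $\alpha\in(0,1)$ and $\gamma>0$. There is $C=C(\alpha,\gamma)$ such that, for every adapted pair $z$ and every $h\in(0,1)$, some Lipschitz map $\zeta:\R^2\to\R^3$ vanishing outside $U$ has the following properties.
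\begin{enumerate}
\item $D(z+\zeta)=0$ in $U$ outside a set of measure at most $h^2|U|$.
\item $\|\nabla\zeta\|_{L^\infty}\le Ch^{-\gamma}\sup|D|^{1/2}$.
\item On any set $O\subset\R^2$ the gradient $\nabla\zeta$ agrees almost everywhere with a function $g$ such that $[g]^2\le C\int_{U\cap(O+B_1)}\varpi$.
\end{enumerate}
\end{theorem}

We first replace $z$ by a polyhedral pair with zero defect. We then round its creases without creating any defect, except very close to the vertices. What remains there is again an adapted pair, and the procedure is repeated.

\subsection{Auxiliary observations}

Consider on $\R^5$ the quadratic form $\q(x,v,w)=x\cdot w-v^2$. The defect is the restriction of $\q$ to the tangent planes of the graph of $z$. For $x=x_0+P\hat x$ with $P$ invertible, $\lambda\ne0$, $a\in\R^2$ and skew-symmetric $S$, the substitution
\begin{equation}\label{symmetry}
\begin{aligned}
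v&=v_0+a\cdot(x-x_0)+\lambda\hat v(\hat x),\\
w&=w_0+(a\otimes a+S)(x-x_0)+2\lambda\hat v(\hat x)a+\lambda^2P^{-\top}\hat w(\hat x)
\end{aligned}
\end{equation}
gives $D(z)=\lambda^2P^{-\top}D(\hat z)P^{-1}$. It is an affine map of $\R^5$ whose linear part multiplies $\q$ by $\lambda^2$.

Let $z$ be adapted and let $\epsilon$ be a small absolute constant. The {\it chart} at $x_0\in U$ is the substitution (\ref{symmetry}) with
\[
\lambda=\epsilon\rho\sqrt\mu,\qquad P=\lambda D^{-1/2},\qquad a=\nabla v,\qquad S=\nabla w-\sym\nabla w,
\]
all evaluated at $x_0$, and with $(v_0,w_0)=z(x_0)$. We use it for $|\hat x|\le100$. Since $|P|=\epsilon\rho$, the functions $\rho$ and $\mu$ vary there by a factor $1+O(\epsilon)$, and $D$ varies by $O(\epsilon\mu)$. Moreover $\nabla^2\hat v$ and $\nabla D(\hat z)$ are $O(\epsilon)$. So is $\nabla^2\hat w$, whose entries are combinations of those of $\nabla\sym\nabla\hat w$. Thus
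\begin{equation}\label{model}
\hat z=(0,\hat x)+O(\epsilon)\quad\text{in }W^{2,\infty}(B_{100}).
\end{equation}
The transition between overlapping charts is $O(\epsilon)$-close to a translation of $\R^5$ by a vector of the form $(x,0,x)$.

\subsection{A polyhedral pair}

\begin{lemma}\label{origami}
There are a locally finite triangulation of $U$ and a continuous pair $z^\circ$, affine on each triangle, with $D(z^\circ)=0$. In each chart the following holds on $B_{10}$, with absolute constants.
\begin{enumerate}
\item The sides of the triangles lie in $[c,3]$, their angles are at least $c$, and $|\hat z^\circ|+|\nabla\hat z^\circ|\le C$.
\item For each vertex $q$ there are a sign and a vector $a$, $|a|\le C$, such that
\[
\pm\bigl(\hat v^\circ(x)-\hat v^\circ(q)-a\cdot(x-q)\bigr)\ge c|x-q|\quad\text{near }q .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Sites.} Take a maximal set of points of $U$, called sites, each of which has distance at least $1$ from all the others in its own chart. Enumerate them and move them one at a time by at most $1/10$. We can place each site at a distance at least $c$ from every circle or line through three earlier sites within distance $10$, because the number of such curves is bounded ({\it cf.} \cite{BDG}). In each chart the new sites are $3/4$-separated and $5/4$-dense.

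The determinant that tests whether four points are concyclic is at least half the product of the mutual distances of three of them, times the distance of the fourth from their circle. It is therefore bounded away from zero for any four sites at mutual distances at most $6$. For small $\epsilon$ the Delaunay triangulations of the sites in overlapping charts thus coincide, and the Voronoi edges have length at least $c$.

{\it The model.} Suppose first that (\ref{model}) holds without an error term. A site $p$ then gives the point $Z_p=(p,0,p)$ of the graph. To a Delaunay triangle with circumcentre $o$ and circumradius $R$ we assign $Z_o=(o,R,o)$. Then $\q(Z_o-Z_p)=0$ for its three vertices $p$.

Consider a Delaunay edge $pp'$ and the dual Voronoi edge $o_-o_+$. After a Euclidean motion, acting on both $x$ and $w$, we have $p,p'=(\pm l,0)$ and
\[
o_\pm=(0,l\sinh(\phi\pm\theta)),\qquad R_\pm=l\cosh(\phi\pm\theta),\qquad\theta\ge c .
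\]
Put
\[
t_\pm=l\,\frac{\sinh\phi\pm\sinh\theta}{\cosh\theta},\qquad Z_e=\Bigl((0,t_\pm),\ l\,\frac{\cosh\phi}{\cosh\theta},\ (0,t_\mp)\Bigr).
\]
For either sign, substitution shows that $\q(Z_e-Z)=0$ for $Z=Z_p,Z_{p'},Z_{o_+},Z_{o_-}$. The identity
\[
\sinh(\phi\pm\theta)\cosh\theta-\sinh\phi=\pm\sinh\theta\cosh(\phi\pm\theta)
\]
shows that $e=(0,t_\pm)$ lies strictly between $o_-$ and $o_+$ provided $\phi\pm\theta\ne0$. We choose the sign so that $|\phi\pm\theta|\ge\theta$.

The triangles $p\,o\,e$ subdivide the Voronoi cells. We let the graph of $z^\circ$ consist of the triangles $Z_pZ_oZ_e$. The form $\q$ vanishes on their three sides, hence on their planes, and so $D(z^\circ)=0$.

We have $\q(Z_p-Z_{p'})>0$ and $\q(Z_{o_+}-Z_{o_-})>0$. Therefore the graph is not flat across the edges $eo_\pm$, $ep$, $ep'$. It follows that $\nabla v^\circ$ jumps across them, since otherwise the jump of $\nabla w^\circ$ would be skew-symmetric and of rank one. At least two non-parallel such creases meet at every vertex.

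Translate a vertex to the origin of $\R^5$ and extend the pair homogeneously from there. For the resulting cone $Z(x)=(x,v,w)$ one has
\[
\q(Z(x)-Z(x'))=2v(x)v(x')-x\cdot w(x')-x'\cdot w(x).
\]
Since $D=0$, the left-hand side is the variance of $(x-x')\cdot\nabla v$ along the segment $[x,x']$. It is non-negative, and it is positive if the segment crosses a crease transversally. For each $x\ne0$ this happens for an open set of $x'\in B_1$. Averaging over $x'\in B_1$ gives $2\bar v\,v(x)-\bar w\cdot x>0$ for all $x\ne0$, where the bars denote averages. In particular $\bar v\ne0$, and we obtain property 2. The local configurations form a compact family, so the constants in both properties are absolute.

{\it Perturbation.} In general we let $Z_p$ be the point of the graph of $z$ above $p$. In the model, the three vectors $Z_o-Z_p$ are linearly independent. So are the four vectors $Z_e-Z$ above, because their Gram matrix with respect to $\q$ is non-singular. By the implicit function theorem and (\ref{model}), we can solve first the three equations for each $Z_o$ and then the four equations for each $Z_e$. We do this once for each point, in one nearby chart. The solutions are within $O(\epsilon)$ of the model in every nearby chart. Properties 1 and 2 survive this perturbation.
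\end{proof}

\subsection{Removal of the creases}

\begin{proof}[Proof of Theorem \ref{absorb}]
Fix an integer $K\ge6$ with $K(1-\alpha)\ge4$. We use small parameters $\theta$ and $b$, chosen in this order. Constants denoted by $C_*$ do not depend on $b$.

{\it Edges.} Fix a smooth even function $f$ with $f(t)=|t|$ for $|t|\ge1$ and $\int_0^1f'^2=1$. Put $f_r(t)=rf(t/r)$. Consider an edge of $z^\circ$ in the chart at one of its ends. After a substitution (\ref{symmetry}) with $\lambda=1$ and orthogonal $P$, the pair near the edge is $v=k|x_1|$, $w=(k^2x_1,0)$. We replace it by
\[
v=kf_{\theta b}(x_1),\qquad w=\Bigl(k^2\int_0^{x_1}f_{\theta b}'^2,\ 0\Bigr).
\]
This pair is smooth, has zero defect, and is unchanged for $|x_1|\ge\theta b$.

{\it Vertices.} Take the chart at a vertex and magnify it by $1/b$. By Lemma \ref{origami} and a further substitution with bounded parameters, $z^\circ$ becomes a cone $z^0$ with $c|x|\le v^0\le C|x|$. Fix $r_0$ such that $v^0\le1/4$ on $B_{r_0}$. For small $\theta$ the rounded edges are disjoint outside $B_{r_0/2}$, and there they define a smooth pair $z^1=z^0+O(\theta)$. Set
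\[
(v,w)=\chi\,z^0*\varphi_\theta+(1-\chi)z^1,
\]
where $\chi\in C_0^\infty(B_{r_0};[0,1])$ equals $1$ near $\overline B_{r_0/2}$. Then $v\ge0$, and $v\le1/2$ on $B_{r_0}$. The defect is a concave function of the gradient, so $D(v,w)\ge-C\theta\,\mathcal I$. It vanishes outside $B_{r_0}$.

Now let $d=(1-v)_+$, which is supported in a disc $B_C$, and define
\[
\tilde v=v+\frac{d^{K-1}}{2K-2},\qquad\tilde w=w+\delta d^Kx .
\]
The defect increases by
\[
\bigl(d^{K-2}-\tfrac14d^{2K-4}\bigr)\nabla v\otimes\nabla v+\delta d^K\mathcal I-\delta Kd^{K-1}\sym(x\otimes\nabla v).
\]
By Young's inequality this is at least $\frac12\delta d^K\mathcal I$, for a suitable $\delta=\delta(K)>0$. We now fix $\theta$ so small that $C\theta\le\delta2^{-K-2}$. On $U'=\{d>0\}$ the pair $(\tilde v,\tilde w)$ then satisfies
\[
\mu\ge d^K/C_*,\qquad|D|\le C_*d^{K-2},\qquad|\nabla D|\le C_*d^{K-3},\qquad|\nabla\tilde v|+|\nabla^2\tilde v|\le C_* .
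\]
Hence $(c\tilde v,c^2\tilde w)$ is adapted to $\rho=d^{K/2}/C_*$, with $c$ independent of $b$, and
\begin{equation}\label{childweight}
\int_{U'}\varpi\le C_*\int_{U'}d^{K(1-\alpha)-2-2\alpha}\le C_* .
\end{equation}

For small $b$ these modifications fit together into a pair $\tilde z\in C^2(U)$. Its defect vanishes outside the images of the sets $U'$, whose total measure is at most $C_*b^2|U|$. In each chart its first derivatives are bounded by $C_*$ and its second derivatives by $C(b)$.

{\it Iteration.} For all adapted pairs at once, we construct maps $\zeta_k$ that satisfy the three assertions with $(C_*b^2)^k$, $C_*^k$ and $C_k$ in place of $h^2$, $Ch^{-\gamma}$ and $C$. Let $\zeta_0=0$ and $C_0=0$. To obtain $\zeta_{k+1}$, we apply the $k$-th construction on each set $U'$, transform the results back, and add them to $\tilde z-z$.

By (\ref{symmetry}), returning from a chart multiplies the gradient of a perturbation by at most $C|D|^{1/2}$. This gives the second assertion, and the first is clear. Since $|\zeta_{k+1}|\le C(k)\rho$, the extension by zero is Lipschitz.

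For the third assertion we use two elementary facts. One is $[g\circ P^{-1}]^2\le|\det P|\,|P^{-1}|^{2\alpha}[g]^2$. The other is $[\sum g_i]^2\le C\sum[g_i]^2$ for functions whose supports have bounded overlap. Split $\nabla(\tilde z-z)$ by a partition of unity subordinate to the discs $B_4$ in the charts at the vertices. By (\ref{childweight}), a vertex contributes at most
\[
\bigl(C(b)+C_*b^{2-2\alpha}C_k\bigr)\,|D|\,|P^{-1}|^{2\alpha}|\det P| .
\]
Here $|D|\,|P^{-1}|^{2\alpha}=\epsilon^{-2\alpha}\varpi$. This function is almost constant on the image of $B_4$, which has area $16\pi|\det P|$. We let $g$ be the sum of those terms whose supports meet $O$. Then
\[
C_{k+1}\le C(b)+C_*b^{2-2\alpha}C_k ,
\]
and the sequence $C_k$ is bounded if $b$ is small.

Finally take the least $k$ with $(C_*b^2)^k\le h^2$. If $b$ is small in terms of $\alpha$ and $\gamma$, then $C_*^k\le Ch^{-\gamma}$.
\end{proof}

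\section{Cylinders with a variable profile}\label{sec:cyl}

Let $T$ be {\it rational}, that is, parallel to a vector of $\mathbb Z^2$. We use the coordinates $t=x\cdot T-t_0$ and $s=x\cdot T^\perp$, and identify the plane spanned by $e_1,e_3$ with $\mathbb C$. Let $0<a<a'$ and $0<|\kappa|a\le10^{-2}$. Let $\gamma^0$ be the unit-speed curve with $\gamma^0(0)=0$, $(\gamma^0)'(0)=1$ and curvature $\kappa1_{(-a,a)}$. We call the cylinder
\[
u^0(t,s)=\gamma^0(t)+se_2,\qquad|t|\le a',
\]
a {\it block}. For a function $f$ on a planar set we write
\[
\mathcal M_h(f)=h^{-2}\iint_{|x-x'|<h}|f(x)-f(x')|^2dx\,dx' .
\]

Let $k(x,y^1,\dots,y^m)$ be smooth and positive, and let $k_j$ be its average over $y^{j+1},\dots,y^m$. We assume that
\begin{equation}\label{kconstraint}
k_0=1,\qquad T^\perp\cdot\nabla_{y^j}k_j=0,\quad1\le j\le m .
\end{equation}

\begin{proposition}\label{block}
For each $R>0$ there are Lipschitz maps $S_h^*:\{|s|<R\}\to\R^3$ with $\nabla S_h^*=F_h+f_h$ such that:
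\begin{enumerate}
\item On each of the sets $\pm t\ge a'$, the map $S_h^*$ is a translate of $u^0$, and $f_h=0$.
\item The $F_h$ are uniformly Lipschitz, $F_h\to\nabla u^0$ uniformly, and $\nabla F_h-k^h\nabla^2u^0\to0$ in $L^2$.
\item $\|f_h\|_{L^\infty}\to0$ and $\mathcal M_h(f_h)=o(h^2)$.
\item $S_h^*$ is isometric outside a set of measure $O(h^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $m\ge1$ and, by a reflection, that $\kappa>0$. We work in $|s|<R+10$. Put $\tau=h^{\sigma/10}$, and fix $\alpha<1$ and an integer $K\ge6$ such that
\begin{equation}\label{alpha}
h^{2\alpha}\tau=o(h^2),\qquad K(1-\alpha)\ge4 .
\end{equation}
Choose $r_j\asymp\tau^{-1}\e_j$ such that $2a/r_j$ is an integer. Set $b_j=\tau^{-2}r_j$ and $L_j=\tau^{-1}b_j$. By (\ref{algebraic}), $L_j\le C\tau^6\e_{j-1}$.

{\it Step 1: bands and their profiles.} Divide the $s$-axis, with period $L=L_1$, into closed {\it bands} of level $1$ separated by open {\it joints} of length $b_1$. Divide all bands of level $j-1$, in the same way, into bands of level $j$ and length $\asymp L_j$ separated by joints of length $b_j$. The joints of all levels are disjoint and fill a fraction $O(\tau)$ of the axis. Each lies between two bands of level $m$.

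To each band of level $j$ we assign a unit-speed curve, its {\it profile}. It will coincide with $\gamma^0$ for $|t|\ge a$, and for $|t|<a$ its curvature will be $\kappa k_j^h(t,s)+O(\tau)$ for all $s$ in the band. Note that, by (\ref{kconstraint}), $k_j^h$ varies by $O(\tau)$ as $s$ runs through the band.

Let $\vartheta^0$ be the tangent angle of the profile of the enclosing band of level $j-1$, or of $\gamma^0$ if $j=1$. Split $(-a,a)$ into windows of length $r_j$, and fix $s$ in the band. The function $k_j-k_{j-1}$ has zero mean in the periodic variable $y^j\cdot T$. So the integral of $(k_j-k_{j-1})^h$ over any part of a window is $O(\e_j+r_j^2/\e_{j-1})=O(\tau r_j)$.

Consider one window, which we write as $(0,r_j)$, and rotate so that $\vartheta^0(0)=0$. Let $\vartheta^1$ be $\vartheta^0+\kappa\int_0^t(k_j-k_{j-1})^h$, minus the linear function that restores the end values of $\vartheta^0$. Define
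\[
\vartheta=\vartheta^1+r_j\bigl(p_1\beta_1(t/r_j)+p_2\beta_2(t/r_j)\bigr),\qquad\Phi(p)=\Bigl(r_j^{-2}\int\sin\vartheta,\ r_j^{-3}\int(1-\cos\vartheta)\Bigr),
\]
where $\beta_1,\beta_2\ge0$ are fixed smooth bumps in the first and last thirds of $(0,1)$. The map $\Phi$ has bounded first and second derivatives. Its Jacobian at $p=0$ is
\[
r_j^{-1}\iint\beta_1(t)\beta_2(t')\sin\bigl(\vartheta^1(r_jt')-\vartheta^1(r_jt)\bigr)\,dt\,dt'\ge c ,
\]
because $(\vartheta^1)'\ge c$. Also, $\Phi(0)$ is within $C\tau$ of the value corresponding to $\vartheta^0$. Hence this value is attained at some $p=O(\tau)$. The angle $\vartheta$ defines the new profile.

The new and the old profile have the same positions and tangents at the ends of all windows. Therefore
\begin{equation}\label{match}
\begin{gathered}
\text{their tangents differ by }O(r_j),\text{ their positions differ by }O(r_j^2),\\
\text{and the tangential component of the latter difference is }O(r_j^3).
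\end{gathered}
\end{equation}
Summing over the levels, we see that (\ref{match}) also holds for the two profiles $\gamma_\pm$ of level $m$ adjacent to a joint of level $j$.

{\it Step 2: joints.} On a band of level $m$ let $r(s)=0$, and let $\Gamma(\cdot,s)$ be the profile. On a joint $(s_0,s_0+b_j)$ let
\[
r(s)=r_j\sin^2\frac{\pi(s-s_0)}{b_j},\qquad\Gamma(t,s)=\frac12\int_{-1}^1\bigl((1-\chi(s))\gamma_-+\chi(s)\gamma_+\bigr)(t+r(s)\xi)\,d\xi .
\]
Here $\chi$ passes smoothly from $0$ to $1$ in the middle third of the joint, on the scale $b_j$. Subscripts $t,s$ will denote derivatives. We claim that $V=1-|\Gamma_t|^2$ satisfies
\begin{equation}\label{joint}
\begin{gathered}
0\le V\le Cr^2,\qquad V\ge cr^2\ \text{ for }|t|\le a-r_1,\qquad|\nabla^2\Gamma|\le C,\\
|\Gamma_t\cdot\Gamma_s|+|\Gamma_s|^2\le C\tau^2r^2,\qquad|\nabla V|+|\nabla(\Gamma_t\cdot\Gamma_s)|+\bigl|\nabla|\Gamma_s|^2\bigr|\le Cr .
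\end{gathered}
\end{equation}
The lower bounds hold because $V$ is the variance of the unit tangents being averaged, and the profiles have curvature at least $c$ in $(-a,a)$.

For the other bounds fix a point $(t_*,s_*)$. After a motion of $\mathbb C$, the profiles that enter $\Gamma$ there have the form $t+A(t)+iB(t)$, where
\[
|A^{(l)}|\le Cr^{3-l},\qquad|B^{(l)}|\le Cr^{2-l},\qquad l=0,1,2,\quad|t-t_*|\le2r .
\]
In the middle third, where both profiles enter and $r\asymp r_j$, this uses (\ref{match}). We have $|r'|+r|\chi'|\le C\tau^2$ and $r|r''|+r^2|\chi''|\le C\tau^4$. So the real part of $\Gamma-t$ and the imaginary part of $\Gamma$ obey the same bounds for derivatives in both variables, with a factor $\tau^2$ for each derivative in $s$. This gives (\ref{joint}). For $|t|\ge a+r_1$ we have $\Gamma=\gamma^0$, which is affine there.

{\it Step 3: a short surface.} We now push the bands together, and let this contraction die out in the flat margins. Let $\lambda\asymp\tau r_1^2$ be the mean of $r^2$. Let $p(s)$ be the $L$-periodic function of zero mean with $p''=r^2-\lambda$. Then $|p|\le C\lambda L^2$ and $|p'|\le C\lambda L$.

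Fix a non-decreasing $\Theta\in C^3(\R)$ with $\Theta(d)=d_+^K$ for $d\le1/2$ and $\Theta(d)=1$ for $d\ge1$. Put $t_1=a-2L$ and
\[
\theta_1=1-\Theta\Bigl(\frac{|t|-t_1}L\Bigr),\qquad\theta_2=\Theta\Bigl(\frac{a'-|t|}{a'-a}\Bigr),\qquad d=\min\Bigl\{\frac{|t|-t_1}L,\,1,\,\frac{a'-|t|}{a'-a}\Bigr\}_+ .
\]
Then $\theta_2-\theta_1=\Theta(d)\asymp d^K$. Define
\[
G=\theta_1(t)p(s)+\tfrac12\lambda\theta_2(t)s^2+H(t),\qquad H''=\Lambda\lambda d^{K-2},\quad H(0)=H'(0)=0 .
\]
We have
\[
G_{ss}=\theta_1r^2+\lambda\Theta(d),\qquad G_{ts}=O(\lambda d^{K-1}),\qquad G_{tt}=H''+O(\lambda d^{K-2}).
\]
So, for a large constant $\Lambda$, $\nabla^2G\ge\theta_1r^2\,ds^2+c\lambda d^K\mathcal I$. Moreover $|G_t|\le C\lambda\ll r_1$.

Let
\[
S_h(t,s)=\Gamma(t-G_t,s)+(s-G_s)e_2,\qquad F_h=\nabla S_h .
\]
On the part $|t|\le t_1$ of a band of level $m$, the map $S_h$ is an isometric cylinder over the profile. For $\pm t\ge a'$ it is a translate of $u^0$. Assertion 2 follows, since the joints and the zone $t_1\le|t|\le a+2r_1$ have vanishing area, and $\nabla^2S_h=O(\lambda)$ beyond this zone.

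With the terms involving $\Gamma$ evaluated at $(t-G_t,s)$, the metric defect $D=\mathcal I-F_h^\top F_h$ is
\[
D=2\nabla^2G-(\nabla^2G)^2+V(dt-dG_t)^2-2(\Gamma_t\cdot\Gamma_s)(dt-dG_t)\,ds-|\Gamma_s|^2ds^2 .
\]
The first three terms together are at least $c(\theta_1r^2+\lambda d^K)\mathcal I$. The last two are $O(\tau^2r^2)$, and they vanish outside the {\it inner} region $|t|\le a+2r_1$. In this region either $\theta_1\ge1/2$, or $d\ge1/2$ and $\tau^2r^2\ll\lambda$. Hence
\begin{equation}\label{mu}
\mu\ge c(\theta_1r^2+\lambda d^K),\qquad|D|\le C(r^21_{\rm inner}+\lambda d^{K-2}).
\end{equation}
Differentiating $G$ once more and using $r_1\le L$ and (\ref{joint}), we also find
\begin{equation}\label{derivs}
\begin{aligned}
&|\nabla^2S_h|\le C,\quad|\nabla D|\le C(r+\sqrt\lambda\,d^{K/2})&&\text{in the inner region},\\
&|\nabla^2S_h|+|\nabla D|\le C\lambda d^{K-3}&&\text{elsewhere}.
\end{aligned}
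\end{equation}

{\it Step 4: the weight.} With a small constant $c$, set
\[
\rho=c\min\Bigl\{\theta_1r+\bigl(\tau\sqrt\lambda+(|t|-a-2r_1)_+\bigr)d^{K/2},\ R+10-|s|\Bigr\}_+ .
\]
This function is $1$-Lipschitz, and $D=0$ wherever $\rho=0$ in our strip. From (\ref{mu}), (\ref{derivs}) and the same alternative as above we obtain, on $U=\{\rho>0\}$,
\begin{equation}\label{geomadapt}
\rho|\nabla^2S_h|\le\sqrt\mu,\qquad\rho\bigl(|\nabla D|+|D||\nabla^2S_h|\bigr)\le\mu .
\end{equation}
We estimate $\varpi=|D|^{1+\alpha}(\rho^2\mu)^{-\alpha}$ for $|s|<R+5$, in three zones.

For $|t|\le t_1$ the set $U$ consists of the joints and has area $O(\tau)$. There $\varpi\le Cr^{2-2\alpha}\le C$.

The zone $t_1\le|t|\le a+\tau^5$ has area $O(\tau^5)$. With $X=\theta_1^2r^2+\lambda d^K$ we have $\mu\ge cX$, $\rho^2\ge c\tau^2X$ and $|D|\le C\tau^{-1}X^{1-2/K}$. So $\varpi\le C\tau^{-4}$ by (\ref{alpha}).

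For $|t|\ge a+\tau^5$ we have $\rho\ge c\tau^5d^{K/2}$. Hence $\varpi\le C\lambda\tau^{-10}\le C\tau$.

Altogether,
\begin{equation}\label{smallweight}
\int_{U\cap\{|s|<R+5\}}\varpi\le C\tau,\qquad\sup|D|^{1/2}\le C\tau,\qquad\int_U|\nabla^2S_h|^2\to0 .
\end{equation}

{\it Step 5: absorption.} Write $S_h=(S',S^3)$ with $S'\in\R^2$, and let $x$ now stand for $(t,s)$. Following the device of Minty \cite{Minty}, put
\[
\bar x=\tfrac12(x+S'),\qquad w=2(x-S'),\qquad v=S^3 .
\]
Then, identically,
\begin{equation}\label{cayley}
d\bar x\cdot dw-dv^2=|dx|^2-|dS_h|^2 .
\end{equation}
Since $|\kappa|a$ is small, $x\mapsto\bar x$ is a bi-Lipschitz perturbation of the identity, with second derivatives bounded by $|\nabla^2S_h|$. By (\ref{cayley}) and (\ref{geomadapt}), the pair $z=(v,w)$, as a function of $\bar x$, is adapted to a constant multiple of $\rho$. Its weight is comparable to $\varpi$.

Apply Theorem \ref{absorb} with $\gamma=\sigma/20$. By (\ref{smallweight}) and (\ref{alpha}) we obtain $\zeta=(\zeta_v,\zeta_w)$ with $\|\nabla\zeta\|_{L^\infty}\to0$ and with $\mathcal M_{Ch}(\nabla\zeta)=o(h^2)$ over the image of $\{|s|<R+1\}$. Define
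\[
\Psi(x)=x+\tfrac14\zeta_w(\bar x),\qquad S_h^*\circ\Psi=S_h+\bigl(-\tfrac14\zeta_w,\ \zeta_v\bigr)(\bar x).
\]
The map $\Psi$ is bi-Lipschitz, tends to the identity in $W^{1,\infty}$, and equals the identity outside $U$. In particular it preserves $U$. The identity (\ref{cayley}) also holds for the graphs of $z+\zeta$ and $S_h^*$, which proves assertion 4. Assertion 1 is clear.

Finally, $(\nabla S_h^*)\circ\Psi=\mathcal H(F_h,\nabla\zeta(\bar x))$, where $\mathcal H$ is smooth and $\mathcal H(F,0)=F$. Thus
\[
f_h=\bigl(\mathcal H(F_h,\nabla\zeta(\bar x))-F_h\bigr)\circ\Psi^{-1}+\bigl(F_h\circ\Psi^{-1}-F_h\bigr).
\]
Both terms tend to zero uniformly. By a bi-Lipschitz change of variables, the first contributes at most $C\mathcal M_{Ch}(\nabla\zeta)+Ch^2\|\nabla\zeta\|^2_{L^\infty}$ to $\mathcal M_h(f_h)$. The second is Lipschitz and vanishes outside $U$, so it contributes at most $Ch^2\int_U|\nabla^2S_h|^2$. This proves assertion 3.
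\end{proof}

\section{Limit functional and $\Gamma$-convergence}

Let $\mathcal V_T$ be the closed space of real symmetric matrix fields in $L^2(\Y)$ spanned by the modes
\[
\xi^j\otimes\xi^j\,e^{2\pi i\xi\cdot y},\qquad j=\text{level of }\xi,\qquad j>m\ \text{ or }\ \xi^j\parallel T .
\]
Let $\mathcal V$ be the subspace spanned by the modes with $j>m$. For $A=\kappa\,T\otimes T$ we define
\begin{equation}\label{Qhom}
Q_{\rm hom}(x,A)=\min_{\Xi\in\mathcal V_T}\int_\Y Q_2(x,y,A+\Xi)\,dy=\sup_{M\perp\mathcal V_T}\int_\Y\bigl(2M:A-Q_2^*(x,y,M)\bigr)dy .
\end{equation}
This is the formula of the Introduction, together with its convex dual. The supremum may be taken over trigonometric polynomials. We write $\overline Q(x,A)$ for the minimum over $\mathcal V$. It equals $Q_{\rm hom}(x,A)$ if $T$ is irrational.

The minimisation can be carried out one scale at a time. Eliminating the scales $j>m$ leaves a quadratic form depending on $x,y^1,\dots,y^m$. Let $q_m$ be its value at $T\otimes T$, and let $\langle\cdot\rangle_{j}$ denote the average along the lines of direction $T^\perp$ in the variable $y^j$. By the Cauchy--Schwarz inequality,
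\begin{equation}\label{harmonic}
Q_{\rm hom}(x,A)=\kappa^2q_0,\qquad q_{j-1}=\Bigl(\int\langle q_j\rangle_{j}^{-1}dy^j\Bigr)^{-1}.
\end{equation}
The minimiser is of the form $A+\Xi=kA+\Xi'$, where $\Xi'\in\mathcal V$ and $k=\prod_{j=1}^mq_{j-1}/\langle q_j\rangle_{j}$. This $k$ satisfies (\ref{kconstraint}) and $c\le k\le C$.

\begin{theorem}[$\Gamma$-convergence]\label{main}
Assume (\ref{scales}), (\ref{algebraic}) and A)--D). Then $h^{-2}E_h$ $\Gamma$-converges to $E_{\rm hom}(u)=\frac1{12}\int_\omega Q_{\rm hom}(x,\II)\,dx$ in the following sense.
\begin{enumerate}
\item {\bf Lower bound.} If $E_h(u_h)\le Ch^2$, then along a subsequence $\nabla_hu_h\to(\nabla u\,|\,\nu)$ in $L^2$ with $u\in H^2_{\rm iso}(\omega)$. Along any such subsequence,
\[
\liminf_{h\to0}h^{-2}E_h(u_h)\ge E_{\rm hom}(u).
\]
\item {\bf Recovery of the lower bound.} For each $u\in H^2_{\rm iso}(\omega)$ there are $u_h$ with $\nabla_hu_h\to(\nabla u\,|\,\nu)$ in $L^2$ and
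\[
\lim_{h\to0}h^{-2}E_h(u_h)=E_{\rm hom}(u).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Lower bound.} Fix $\omega'\Subset\omega$ and take $\ell$ from Lemma \ref{goodscale}. Pass to a subsequence that realises the lower limit, and along which $h^{-2}\int_IW_h\,dx_3$ and $|\nabla^2\tilde u_h|^2$ converge weakly to measures $\mathcal E$ and $\mathcal E'$. Almost every $x_0\in\omega'$ is a point where both measures have a finite density, an $L^2$-Lebesgue point of $\nu$ and $\nabla^2u$, and a Lebesgue point of $x\mapsto Q_2^*(x,\cdot)\in L^1(\Y)$. It suffices to show that the density of $12\mathcal E$ at such a point is at least $Q_{\rm hom}(x_0,A)$, where $A=\II(x_0)=\kappa\,T\otimes T\ne0$.

Fix a trigonometric polynomial $M=\sum M_\xi e^{2\pi i\xi\cdot y}$ orthogonal to $\mathcal V_T$, a function $\zeta\in C_0^\infty(B_1;[0,1])$ and $\beta\in(0,1)$. Let $B=B_r(x_0)$, $\zeta_r=\zeta((\cdot-x_0)/r)$ and
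\[
v_h=-\tilde u_h\cdot\nu(x_0),\qquad v_h^\ell=v_h*\varphi_\ell .
\]
Subtract an affine function from $v_h^\ell$ and rescale it to $B_1$. For small $r$, and then for small $h$, the result satisfies the hypotheses of Lemma \ref{envelope}, after a change of sign if $\kappa<0$. Scaling back, we obtain sets $\mathcal C_h\subset B$ and uniformly bounded convex (or concave) functions $V_h$ with
\begin{equation}\label{envscaled}
\int\zeta_r|\nabla^2V_h-1_{\mathcal C_h}\nabla^2v_h^\ell|+\Bigl|\int\zeta_r\nabla^2V_h-A\int\zeta_r\Bigr|\le C\beta r^2 .
\end{equation}
In particular, $\int\zeta_r|\nabla^2V_h\,T^\perp\cdot T^\perp|\le C\beta r^2$.

Let $\chi_h=(\zeta_r1_{\mathcal C_h})*\varphi_\ell$. Then $0\le\chi_h\le1$ and $|\nabla\chi_h|\le C/\ell$. We apply Lemma \ref{strain} with $M_h=\chi_hM^h$. Replacing $\nu$ by $\nu(x_0)$ costs $o(r^2)$ as $r\to0$, by the choice of $x_0$. With (\ref{mean}) this gives
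\begin{equation}\label{lowermain}
12\,\mathcal E(\overline B)\ge2\liminf_{h\to0}\int\chi_hM^h:\nabla^2v_h-\int_B\int_\Y Q_2^*(M)-o(r^2).
\end{equation}

We treat the modes of $M$ separately, with $\eta$ as in (\ref{freq}). Suppose that $\xi$ has level $j$ and that a symmetric matrix $N$ satisfies $N\xi^j\cdot\xi^j=0$. Then $N=\sym(e^\perp\otimes p)+o(1)$, where $e=\eta/|\eta|$ and $p$ is a fixed vector. Since $e^{i\eta\cdot x}$ is constant in the direction $e^\perp$,
\begin{equation}\label{parts}
\int\chi\,e^{i\eta\cdot x}N:\nabla^2\phi=-\int e^{i\eta\cdot x}\,\partial_{e^\perp}\chi\,\partial_p\phi+o(1)\int|\chi||\nabla^2\phi|
\end{equation}
for compactly supported $\chi$.

If $j>m$, then $|\eta|\ell\to\infty$ and we may take $N=M_\xi$. By (\ref{parts}) and Lemma \ref{goodscale}, the contribution of $v_h-v_h^\ell$ to this mode tends to zero. That of $v_h^\ell$ is $O((|\eta|\ell)^{-1})$, by one integration by parts in the direction $e$.

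If $\xi=0$ or $j\le m$, then $|\eta|\ell\to0$. Moving the convolution onto $v_h$ and using (\ref{envscaled}), we get
\[
\int\chi_he^{i\eta\cdot x}M_\xi:\nabla^2v_h=\int\zeta_re^{i\eta\cdot x}M_\xi:\nabla^2V_h+O(\beta r^2)+o(1).
\]
For $\xi=0$ the integral on the right is $M_0:A\int\zeta_r+O(\beta r^2)$. For $\xi\ne0$ we can write $M_\xi=N+c_\xi\,T^\perp\otimes T^\perp$ with $N\xi^j\cdot\xi^j=0$. Indeed, if $\xi^j\parallel T$ we take $c_\xi=0$, and otherwise $\xi^j\cdot T^\perp\ne0$. The second part contributes $O(\beta r^2)$. The first contributes $o(1)$ by (\ref{parts}), because the gradients $\nabla V_h$ are precompact in $L^1_{\rm loc}(B)$.

We insert this into (\ref{lowermain}) and divide by $|B|$. We then let $r\to0$, $\beta\to0$ and $\zeta\uparrow1$. The dual formula in (\ref{Qhom}) gives the claim.

\medskip
{\bf Recovery sequence.} Let $E^+$ be the $\Gamma$-upper limit of $h^{-2}E_h$. It is lower semicontinuous under $L^2$-convergence of the gradients, and we have to show that $E^+\le E_{\rm hom}$.

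{\it Step 1: surfaces containing blocks.} Let $u\in H^2_{\rm iso}(\omega^+)$, where $\omega^+\Supset\omega$ is convex. Suppose that $u$ is a rigid motion of a block on each of finitely many disjoint slabs $\omega^+\cap\{|x\cdot T_i-t_i|\le a_i'\}$, and let $\Sigma$ be their union. We claim that
\begin{equation}\label{nice}
12E^+(u)\le\int_{\omega\cap\Sigma}Q_{\rm hom}(x,\II)+\int_{\omega\setminus\Sigma}\overline Q(x,\II).
\end{equation}

In each slab take the optimal $k$ from (\ref{harmonic}), extend it by $1$ for $x\notin\omega$, and mollify it in all variables. This preserves (\ref{kconstraint}) and the bounds $c\le k\le C$. Outside $\Sigma$ put $k=1$. Replace each block by the map of Proposition \ref{block}. Each slab separates $\omega^+$, so the remaining pieces can be reattached by translations. We obtain Lipschitz maps $S_h^*$ on $\omega^+$ with $\nabla S_h^*=F_h+f_h$. They satisfy assertions 3 and 4 of the proposition. Moreover $F_h\to\nabla u$ uniformly, and $\nabla F_h-k^h\nabla^2u\to0$ in $L^2$.

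Let $Y_h=S_h^*\,{*}\,\varphi_h$ in $\omega$. The variance of $\nabla S_h^*$ over $B_h(x)$ is at most
\[
C\int_{B_h(x)}|\nabla F_h|^2+Ch^{-2}\int_{B_h(x)}|f_h(x')-f_h(x)|^2dx' .
\]
This tends to zero uniformly, and is $O(h^2)$ in $L^1$. Its $L^2$-norm is therefore $o(h)$. Together with assertions 3 and 4, and with $h\ll\e_m$, this gives
\begin{equation}\label{Y}
\begin{gathered}
\|(\nabla Y_h)^\top\nabla Y_h-\mathcal I\|_{L^2}=o(h),\qquad\nabla^2Y_h-k^h\nabla^2u\to0\ \text{ in }L^2,\\
\|(\nabla Y_h)^\top\nabla Y_h-\mathcal I\|_{L^\infty}+h\|\nabla^2Y_h\|_{L^\infty}\to0 .
\end{gathered}
\end{equation}
We also have $h\|\nabla^3Y_h\|_{L^2}+h^2\|\nabla^3Y_h\|_{L^\infty}\le C$.

Let $\Xi(x,y)=\sum c_\xi(x)\,\xi^j\otimes\xi^je^{2\pi i\xi\cdot y}$ be a real finite sum of modes of levels $j>m$, with smooth coefficients. Set
\[
\psi_h=-\sum(\e_j/2\pi)^2c_\xi\,e^{i\eta\cdot x}.
\]
By (\ref{scales}) and (\ref{freq}), $|\psi_h|+|\nabla\psi_h|^2=o(h)$ and $\nabla^2\psi_h-\Xi^h\to0$, uniformly. Let $\nu_h$ be the unit normal of $Y_h$ and put $\widetilde Y_h=Y_h-\psi_h\nu_h$. The metric changes by $O(|\psi_h||\nabla\nu_h|+|\nabla\psi_h|^2+|\psi_h|^2|\nabla\nu_h|^2)$. Hence (\ref{Y}) holds for $\widetilde Y_h$, with $k^h\nabla^2u$ replaced by $k^h\nabla^2u-\Xi^h\nu$.

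Finally let $n_h$ be the unit normal of $\widetilde Y_h$, let $d(x,y)\in\R^3$ be smooth, and define
\[
u_h=\widetilde Y_h+hx_3n_h+\tfrac12h^2x_3^2\,(\nabla\widetilde Y_h\,|\,n_h)\,d^h .
\]
Let $R_h$ be the rotation nearest to $(\nabla\widetilde Y_h\,|\,n_h)$. Since $h\ll\e_n$, the matrix $R_h^\top\nabla_hu_h-\mathcal I$ tends to zero uniformly, and
\[
h^{-1}(R_h^\top\nabla_hu_h-\mathcal I)=x_3\bigl(k^h\II+\Xi^h+d^h\otimes e_3\bigr)+o(1)\quad\text{in }L^2 .
\]
By A), C) and (\ref{mean}),
\[
h^{-2}E_h(u_h)\to\frac1{12}\int_\omega\int_\Y Q_3\bigl(x,y,k\,\II+\Xi+d\otimes e_3\bigr).
\]
Also $\nabla_hu_h\to(\nabla u\,|\,\nu)$ in $L^2$. The fields $k$, $\Xi$, $d$ can be taken arbitrarily close in $L^2$ to the optimal ones, and (\ref{nice}) follows.

{\it Step 2: general surfaces.} Let $u\in H^2_{\rm iso}(\omega)$ and assume that $0\in\omega$. The dilations $\lambda u(\cdot/\lambda)$ converge to $u$ as $\lambda\downarrow1$, and so do their energies. Indeed,
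\[
Q_{\rm hom}(x,\II)=\overline Q(x,\II)-\sum_{T\ \rm rational}c_T(x)\,|\II|^21_{\{\II\,\parallel\,T\otimes T\}},\qquad0\le c_T\le C,
\]
each function $|\II|^21_{\{\II\,\parallel\,T\otimes T\}}$ converges in $L^1$ under dilation, and the tails of the sum are uniformly small. So we may assume that $u$ is defined on a smooth convex domain $\omega^{++}$, and choose a convex $\omega^+$ with $\omega\Subset\omega^+\Subset\omega^{++}$.

We use the following structure theorem \cite{Pakzad,MP,Hornung}. The gradient $\nabla u$ is continuous. Each point near which it is not constant lies on a chord of $\omega^{++}$ along which it is constant. These generators are pairwise disjoint, and $\II$ annihilates their direction almost everywhere. On the generators that are perpendicular to a fixed $T$ we thus have $\II=\kappa_T(x\cdot T)\,T\otimes T$ almost everywhere.

Let $\delta>0$. Choose finitely many rational directions $T$, and compact sets $\mathcal K_T\subset\R$ such that each line $x\cdot T=t$, $t\in\mathcal K_T$, meets $\overline{\omega^+}$ and contains a generator. We do this so that the other generators of rational direction carry at most $\delta$ of $\int_{\omega^+}|\II|^2$. The sets $\overline{\omega^+}\cap\{x\cdot T\in\mathcal K_T\}$ are compact and disjoint.

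Remove from the convex hull of each $\mathcal K_T$ finitely many of its largest gaps. What remains defines finitely many slabs in $\omega^+$, bounded by generators. If enough gaps are removed, the slabs are disjoint, and their part not covered by the chosen generators carries at most $\delta$ of $\int|\II|^2$.

Approximate $\kappa_T1_{\mathcal K_T}$ in $L^2$, within $\delta$, by a step function. We take its non-zero steps to be short, mutually separated and contained in the interior of the slabs. On each slab replace $u$ by the cylinder with this curvature; it consists of blocks and flat pieces. Since $\nabla u$ is constant along the sides of the slabs, the other parts of the surface can be reattached by rigid motions.

This gives $u^\delta\in H^2_{\rm iso}(\omega^+)$ with $\II^\delta\to\II$ in $L^2$. The frames $R^\delta=(\nabla u^\delta\,|\,\nu^\delta)$ and $R=(\nabla u\,|\,\nu)$ satisfy $|\nabla(R^\delta R^\top)|\le C|\II^\delta-\II|$. So, after a rotation, $R^\delta\to R$ in $L^2$. The direction of bending on the chosen generators has not changed. Therefore the right-hand side of (\ref{nice}) for $u^\delta$ tends to $12E_{\rm hom}(u)$, and
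\[
E^+(u)\le\liminf_{\delta\to0}E^+(u^\delta)\le E_{\rm hom}(u).\qedhere
\]
\end{proof}

\appendix
\section{Appendix: Comparison with the two-dimensional model}\label{app}

The following example shows that (\ref{kirchhoff}) leads to a different limit, and that Theorem \ref{main} requires some lower bound on $h$ in terms of the periods.

Let $\omega=(0,1)\times(0,3)$, $n=m=1$ and $W_h=a_\e(x)\dist^2(F,{\rm SO}(3))$. For $x_2\notin(1,2)$ let $a_\e=1$. For $x_2\in(1,2)$ let $1/a_\e$ take the values $3/2$ and $1/2$ on alternate strips of width $\e/2$ in $x_1$. Let $u$ be the cylinder with $\II=e_1\otimes e_1$. By (\ref{harmonic}), $E_{\rm hom}(u)=1/4$, and this is the value of the $\Gamma$-limit for $h=\e^k$ with any $k>2$.

\begin{proposition}
There are $c,\delta>0$ such that, for small $\e$, every $\tilde u\in H^2_{\rm iso}(\omega)$ with $\|\nabla\tilde u-\nabla u\|_{L^2}\le\delta$ satisfies
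\[
\frac1{12}\int_\omega a_\e|\II(\tilde u)|^2\ge\frac14+c .
\]
Moreover, there is $h_0(\e)>0$ such that, if $h<h_0(\e)$, then $h^{-2}E_h\ge\frac14+\frac c2$ on all deformations whose in-plane gradient is within $\delta$ of $\nabla u$ in $L^2$.
\end{proposition}

\begin{proof}
Suppose that the first claim fails. Then, along a sequence $\e\to0$, there are isometries $u_\e\to u$ with $\limsup\int a_\e|\II_\e|^2\le3$. By \cite{Pakzad} we may take them to be smooth. Since $\II_\e\rightharpoonup e_1\otimes e_1$,
\begin{equation}\label{saturation}
\int a_\e\bigl|\II_\e-a_\e^{-1}e_1\otimes e_1\bigr|^2=\int a_\e|\II_\e|^2-2\int(\II_\e)_{11}+\int a_\e^{-1}\to0 .
\end{equation}
Hence, for small $\e$, some horizontal line in the middle third of $\omega$ contains a subset of $\{\frac13<x_1<\frac23\}$, of length at least $1/7$, on which $|\II_\e-\frac32e_1\otimes e_1|<10^{-2}$. The generators through these points are almost vertical and join the top of $\omega$ to the bottom.

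Along a generator, $1/|\II_\e|$ is affine. So $|\II_\e|\ge1.49$ on the whole of its upper part or on the whole of its lower part. We may assume that the former holds for a subset of length at least $1/14$. The normal $\nu_\e$ is constant along generators. Therefore the integral of $|\partial_1\nu_\e|$ over the intersection of this family with a horizontal line does not depend on the line, and it is at least $1/10$. It follows that
\[
\int_{\{x_2>2,\ |\II_\e|\ge1.49\}}|\II_\e|\ge\frac1{10},
\]
which contradicts (\ref{saturation}).

For fixed $\e$, Theorem \ref{compact} and Lemma \ref{strain}, applied with test fields independent of $h$, show that $h^{-2}E_h$ is bounded below in the limit by $\frac1{12}\int a_\e|\II|^2$. The second claim thus follows from the first by compactness.
\end{proof}

\end{document}
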